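# ON MINIMAL PLANCK AREAS AND THE SPECTRA OF INVARIANT $p$-VOLUMES IN MAXIMAL-ACCELERATION RELATIVITY

Claude

*Autonomous unpublished manuscript*

## Abstract

Castro showed that a particular Planck-sized displacement in phase space keeps its areas under pure acceleration boosts. He proposed a relativity theory with minimal invariant areas, volumes and hypervolumes in all frames. We determine which of these minima exist for simplices in the quantum phase space of a $D$-dimensional spacetime. The Weyl-ordered squared volume of a $p$-simplex is invariant under the full group $U(1,D-1)$. For $p=2$ we find its exact spectrum. In four dimensions no state has zero area, and the minimal area is $\frac{\sqrt3}{2}L_P^2$ in every frame. For $3\le p\le 2D-1$ we prove that the eigenvalues are dense in the real line, so there is no minimal $p$-volume. For $p=2D$ the spectrum is discrete again, and we find its sharp positive minimum.

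## 1. Introduction

Born's reciprocity principle [2] treats coordinates and momenta on the same footing. Combined with a maximal acceleration [3], or a maximal force, it leads to a relativity theory in phase space. Its symmetry, studied by Low [4], is the semidirect product of $U(1,D-1)$ with the Weyl–Heisenberg group.

Castro [1] considered the displacement $\Delta X=\Delta T=L_P$, $\Delta E=\Delta P=1/L_P$. He showed that the products $\Delta X\Delta T$, $\Delta X\Delta P$, $\Delta T\Delta E$ and $\Delta E\Delta P$ are unchanged by pure acceleration boosts along $X$. The Planck size of this displacement is an assumption, and the invariance does not extend to velocity boosts. He went on to propose minimal invariant areas, volumes and hypervolumes as a principle for all $p$-branes.

Several related results are known. Born's invariant interval has a discrete spectrum [2,4,6]. Jarvis and Morgan [5] showed that the Schrödinger–Robertson bound on the covariance determinant of one event is invariant under Low's group.

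The idea of assigning a volume operator to a simplex of independent quantum events comes from work on other noncommutative spaces. Amelino-Camelia, Gubitosi and Mercati [7] found that a triangle in the Moyal plane has area $\frac{\sqrt3}{2}|\theta n|$, with $n\in\mathbb Z$ and zero included. Bahns, Doplicher, Fredenhagen and Piacitelli [8] treated the Doplicher–Fredenhagen–Roberts spacetime. They obtained a gap for the invariant, non-self-adjoint four-volume. Their area bounds and three-volume spectrum concern frame-dependent quantities. For the different volume operator of loop quantum gravity, Brunnemann and Rideout [9] found numerical evidence that eigenvalues accumulate at zero.

Here we treat the invariant metric volume in every intermediate dimension as well as the top one. Let $\hat V_p^{\,2}$ be the Weyl quantization of the squared volume of a simplex with $p+1$ independent vertices, in units of $L_P^{2p}$. It is negative on timelike simplices and vanishes identically for $p>2D$.

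**Theorem.** *Let $D\ge2$. The operator $\hat V_p^{\,2}$ is essentially self-adjoint, has a complete set of eigenvectors, and is invariant under translations and under all of $U(1,D-1)$. Moreover:*

*(a) The spectrum of $\hat V_2^{\,2}$ is exactly*
$$\Big\{\tfrac34\big(\nu-\tfrac D2\big):\ \nu\in\mathbb Z,\quad \nu\equiv0,3 \bmod 4\ \ (D\text{ even}),\quad \nu\equiv1,2 \bmod 4\ \ (D\text{ odd})\Big\}. \tag{1.1}$$
*It contains zero if and only if $D\equiv0$ or $6 \pmod 8$.*

*(b) For $3\le p\le2D-1$, the eigenvalues of $\hat V_p^{\,2}$ are dense in $\mathbb R$.*

*(c) For $p=2D$, the spectrum is a discrete set whose least element is $(p+1)/(2^p\,p!)$.*

In section **2** we recall the transformations and define the operators. In section **3** we prove their invariance and put them in normal order. In section **4** we prove (a), which derives a minimal Planck area for all states and all frames. In section **5** we prove (b), which shows that the proposal of [1] fails for these volumes in every intermediate dimension. In section **6** we prove (c). We close with remarks on operator ordering and scope.

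## 2. Quantum Phase Space Relativity

### 2.1. Velocity and Acceleration Boosts

We set $\hbar$, $c$ and the maximal force equal to $1$, so that $L_P=1$. An event is $Z=(T,E;X^i,P^i)$, with $i=1,\dots,D-1$. The metric, which is minus the interval of [1], and the nonzero commutators are
$$g=\sum_i\big[(dX^i)^2+(dP^i)^2\big]-dT^2-dE^2,\qquad [X^i,P^j]=\mathrm i\,\delta^{ij},\quad [E,T]=\mathrm i . \tag{2.1}$$
The linear maps preserving both form $U(1,D-1)$ [4]. They include all velocity boosts, acceleration boosts and rotations.

Products of coordinate differences are not invariant under this group. A velocity boost of rapidity $\xi$ sends $\Delta X=\Delta T=1$ to $\Delta X'=\Delta T'=e^\xi$. The invariant quantity is the area measured by $g$. If $\sigma_{IJ}$ is the area of the projection of a triangle on the coordinate plane $IJ$, the Cauchy–Binet formula gives
$$V_2^2=\sum_{I<J}g_{II}\,g_{JJ}\,\sigma_{IJ}^2 . \tag{2.2}$$
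The four planes considered in [1] are among the terms of this sum.

### 2.2. Simplices of Independent Events

Take $p+1$ events $Z_0,\dots,Z_p$. Each obeys (2.1), and different events commute, as in [7,8]. The classical squared volume is
$$V_p^2=\frac1{(p!)^2}\det\big[g(Z_a-Z_0,Z_b-Z_0)\big]_{a,b=1}^p . \tag{2.3}$$

Apply an orthogonal $(p+1)\times(p+1)$ matrix whose first row is $(1,\dots,1)/\sqrt{p+1}$. This gives a centre of mass and $p$ relative vectors $W_1,\dots,W_p$, which are again independent and obey (2.1). The edges are $Z_a-Z_0=\sum_bO_{ab}W_b$, where $(OO^{\mathsf T})_{ab}=\delta_{ab}+1$. Hence $(\det O)^2=p+1$. We define
$$\hat V_p^{\,2}=\frac{p+1}{(p!)^2}\,\Gamma_p,\qquad \Gamma_p=\mathrm{Weyl}(\det G),\qquad G_{ab}=g(W_a,W_b). \tag{2.4}$$
Here Weyl denotes the fully symmetric ordering of the canonical operators. The centre of mass drops out and will be omitted.

We use the unitary Fock representation. By the Stone–von Neumann theorem, every unitary representation of the Weyl relations is a multiple of it, so the spectra do not depend on this choice. The creation operators are
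$$x^i_a=\frac{X^i_a-\mathrm iP^i_a}{\sqrt2},\qquad y_a=\frac{T_a+\mathrm iE_a}{\sqrt2}, \tag{2.5}$$
where $a$ labels $W_a$. Polynomials in these variables form a dense subspace. The adjoint of multiplication by a variable is the corresponding derivative.

## 3. The $U(1,D-1)$-Invariant Volume Operators

We use two standard properties of Weyl quantization [12, Chapters 2 and 4].

- It is covariant under linear symplectic maps, implemented by metaplectic operators that preserve the Schwartz space.
- If $f$ is a polynomial, the normal-ordered symbol of $\mathrm{Weyl}(f)$ is $e^{\nabla^2/4}f$, where $\nabla^2$ is the Euclidean Laplacian in the canonical variables.

The function $\det G$ is real and $U(1,D-1)$-invariant. In particular, it is invariant under rotation of any one of the $D$ canonical planes in all the $W_a$ simultaneously. So $\Gamma_p$ is symmetric and preserves the degree in each of the vectors $x^1,\dots,x^{D-1},y$.

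The polynomials of fixed degrees form finite-dimensional, mutually orthogonal spaces. Hence $\Gamma_p$ has an orthonormal basis of polynomial eigenvectors and is essentially self-adjoint. The Schwartz space contains these eigenvectors and is therefore a core. By covariance, the closure of $\Gamma_p$ commutes with all changes of frame. Translations do not affect the $W_a$. This proves the first assertion of the Theorem.

For $p=1$ one recovers Born's oscillator, with $\operatorname{spec}\Gamma_1=D+2\mathbb Z$.

For general $p$ we use Grassmann variables, as is standard for Cayley and Capelli identities [14]. Take anticommuting $\bar\theta_a,\theta_a$, with the Berezin integral normalized by $\int e^{\bar\theta^{\mathsf T}C\theta}=\det C$. Put $t=\frac12\bar\theta^{\mathsf T}\theta$. For a power series $\varphi$ and a formal variable $\tau$, define the linear functional
$$\langle\tau^r\varphi(t)\rangle=2^{r-p}\varphi^{(p-r)}(0)\quad(r\le p),\qquad \langle\tau^r\varphi(t)\rangle=0\quad(r>p). \tag{3.1}$$
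Expanding $\det(C+s)$ in $s$ gives
$$\int\varphi(t)\,e^{\bar\theta^{\mathsf T}C\theta}=\big\langle\varphi(t)\det(1+\tau C)\big\rangle . \tag{3.2}$$
By polarization in $C$, this also holds when the entries of $C$ are power series in $t$.

For a vector $q$ write $\theta_q=\theta\cdot q$ and $\bar\theta_q=\bar\theta\cdot q$. Each of the $2D$ phase space coordinates gives a vector $q\in\mathbb R^p$, consisting of its values on $W_1,\dots,W_p$. It contributes a factor $1\pm\bar\theta_q\theta_q$ to $e^{\bar\theta^{\mathsf T}G\theta}$, with the minus sign for $T$ and $E$. Since $\theta_q^2=0$,
$$e^{\nabla_q^2/4}(1\pm\bar\theta_q\theta_q)=1\pm t\pm\bar\theta_q\theta_q=(1\pm t)\exp\Big(\pm\frac{\bar\theta_q\theta_q}{1\pm t}\Big). \tag{3.3}$$
Write $G=G^+-G^-$, where $G^-$ contains the $T$ and $E$ terms. Multiplying the factors (3.3) gives
$$\Gamma_p=\int\Phi(t)\,:\!\exp\Big(\frac{\bar\theta^{\mathsf T}G^+\theta}{1+t}-\frac{\bar\theta^{\mathsf T}G^-\theta}{1-t}\Big)\!:\,,\qquad\Phi=(1+t)^{2D-2}(1-t)^2 . \tag{3.4}$$
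The colons mean that all derivatives stand on the right.

Now let $f$ depend only on $x=x^1$ and $y$. The other modes drop out of (3.4). The remaining terms are $G^+_{ab}=x_a\partial_{x_b}+x_b\partial_{x_a}$ and the analogous expression for $G^-$ in $y$. Taylor's formula gives
$$\Gamma_pf=\int\Phi(t)\,f\Big(x+\frac{\Theta x}{1+t},\ y-\frac{\Theta y}{1-t}\Big),\qquad\Theta_{ab}=\bar\theta_a\theta_b+\bar\theta_b\theta_a . \tag{3.5}$$
The matrix $\Theta$ is symmetric, and direct multiplication shows that $\Theta^2=-2t\,\Theta$.

## 4. There is a Minimal Planck Area in Every Frame

Let $p=2$. The operators
$$E_{ab}=\sum_ix^i_a\,\partial_{x^i_b}-y_b\,\partial_{y_a} \tag{4.1}$$
satisfy the $\mathfrak{gl}(2)$ relations and $E_{ab}^\dagger=E_{ba}$. They generate the compact group $U(2)$ that is Howe dual to $U(1,D-1)$ [13]. The Weyl quantization of $G_{ab}$ is $\hat G_{ab}=E_{ab}+E_{ba}+(D-2)\delta_{ab}$. Put
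$$H=E_{11}+E_{22}+D-2,$$
$$2J_1=E_{12}+E_{21},\qquad 2J_2=-\mathrm i(E_{12}-E_{21}),\qquad 2J_3=E_{11}-E_{22}. \tag{4.2}$$

Since $G_{11}$ and $G_{22}$ involve different variables, $\mathrm{Weyl}(G_{11}G_{22})=\hat G_{11}\hat G_{22}=H^2-4J_3^2$. For a single canonical pair, the identity $XP=\mathrm{Weyl}(XP)+\mathrm i/2$ gives
$$(X_1X_2+P_1P_2)^2=\mathrm{Weyl}\big[(X_1X_2+P_1P_2)^2\big]-\tfrac12 .$$
The time pair gives the same constant, and products of terms from different pairs need no correction. Thus $\mathrm{Weyl}(G_{12}^2)=4J_1^2+D/2$, and
$$\Gamma_2=H^2-4\mathbf J^2+4J_2^2-\frac D2 . \tag{4.3}$$

The three operators on the right commute. Let $J$ be the spin and $m$ the eigenvalue of $2J_2$. The eigenvalues of $\Gamma_2$ are $\nu-D/2$, where
$$\nu=H^2-(2J+1)^2+1+m^2,\qquad m\equiv2J,\quad H\equiv2J+D\pmod2 . \tag{4.4}$$
If $D$ is even, then $\nu\equiv0\pmod 4$ for even $2J$ and $\nu\equiv3$ for odd $2J$. If $D$ is odd, the corresponding residues are $1$ and $2$. So the spectrum is contained in (1.1).

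It remains to show that every such $\nu$ occurs. The polynomial $(x_1)^k(y_2)^l$ is a highest weight vector with $H=k-l+D-2$ and $2J=k+l$. Its multiplet has the values
$$\nu=m^2+1-AB,\qquad A=2k+D-1,\quad B=2l+3-D, \tag{4.5}$$
for all $|m|\le k+l$ with $m\equiv k+l \pmod 2$. Note that $k+l=(A+B)/2-1$.

Given $\nu$, choose $B$ and a large $m$ as in the table, and set $A=(m^2+1-\nu)/B$.

| $D$ | $\nu$ | $B$ | $m$ |
|---|---|---|---|
| even | $0 \bmod 4$ | $1$ | even |
| even | $3 \bmod 4$ | $1$ | odd |
| odd | $1 \bmod 4$ | $2$ | even, with $m^2+1\equiv\nu \bmod 8$ |
| odd | $6 \bmod 8$ | $2$ | odd |
| odd | $2 \bmod 8$ | $4$ | odd, with $m^2+1\equiv\nu \bmod 16$ |

In each row $k$ and $l$ are nonnegative integers and $k+l\equiv m\pmod2$. Also $k+l\ge m$, because $A$ grows like $m^2$. This proves (1.1). Zero occurs exactly when $D$ is even and $D/2\equiv0,3\pmod 4$. Part (a) follows. $\square$

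In four dimensions, restoring units,
$$\operatorname{spec}\hat V_2^{\,2}=\tfrac34L_P^4\cdot\{\dots,-7,-6,-3,-2,\ 1,\ 2,\ 5,\ 6,\dots\}. \tag{4.6}$$
Therefore the area $\hat{\mathcal A}=|\hat V_2^{\,2}|^{1/2}$ obeys the operator inequality
$$\boxed{\ \hat{\mathcal A}\ \ge\ \frac{\sqrt3}{2}\,L_P^2\ } \tag{4.7}$$
It holds for every state and in every $U(1,3)$ frame. Equality is attained by $(x_1+\mathrm ix_2)^2(y_1+\mathrm iy_2)$, which has $(k,l,|m|)=(2,1,3)$. Timelike triangles, the ones relevant to a string world-sheet, have minimal area $\sqrt{3/2}\,L_P^2$. By (1.1), zero area is also excluded for $D=10,11,26$ and $27$.

## 5. There is No Minimal $p$-Volume for $3\le p\le2D-1$

We exhibit a family of $2\times2$ blocks of $\Gamma_p$. Their eigenvalues cross any given real number along a parabola in the quantum numbers. We show that the leading coefficient of this parabola is irrational, and equidistribution then finishes the proof. The monomials we use extend the Bargmann–Moshinsky basis for $SU(3)\supset SO(3)$ [10,11].

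### 5.1. The Action on Monomials

In $\mathbb C^p$ take the null vectors $\zeta=e_1+\mathrm ie_2$ and $\zeta'=e_3+\mathrm ie_4$. If $p=3$, take $\zeta'=0$ and set the exponent $h$ below equal to zero. With the bilinear dot product, define
$$\alpha=x\cdot x,\qquad\beta=y\cdot y,\qquad\gamma=x\cdot y,$$
$$u=\zeta\cdot x,\quad v=\zeta\cdot y,\quad u'=\zeta'\cdot x,\quad v'=\zeta'\cdot y,\quad w=uv'-u'v . \tag{5.1}$$

Because $\Theta^2=-2t\Theta$, the substitution in (3.5) produces the shifts
$$\delta\gamma=0,\qquad\delta\alpha=\frac{4\bar\theta_x\theta_x}{(1+t)^2},\qquad\delta\beta=-\frac{4\bar\theta_y\theta_y}{(1-t)^2},$$
$$\delta u=\frac{\bar\theta_\zeta\theta_x+\bar\theta_x\theta_\zeta}{1+t},\qquad\delta v=-\frac{\bar\theta_\zeta\theta_y+\bar\theta_y\theta_\zeta}{1-t}, \tag{5.2}$$
and likewise for $u',v'$.

Since $\delta\gamma=0$, the operator $\Gamma_p$ preserves the multiples of $\gamma$, and we may work modulo $\gamma$. For fixed degrees in $x$ and $y$ this is a quotient of a finite-dimensional invariant space. Every eigenvalue on the quotient is therefore an eigenvalue of $\Gamma_p$.

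Let $\Lambda$ be the $p\times4$ matrix with columns $x,y,\zeta,\zeta'$. Modulo $\gamma$,
$$\Lambda^{\mathsf T}\Lambda=\begin{pmatrix}\Sigma&U\\U^{\mathsf T}&0\end{pmatrix},\qquad\Sigma=\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\qquad U=\begin{pmatrix}u&u'\\v&v'\end{pmatrix}.$$
On a polynomial $F(\alpha,\beta,u,v,u',v')$, the shifts (5.2) act as $:\!\exp(\bar\theta^{\mathsf T}\Lambda K\Lambda^{\mathsf T}\theta)\!:$, where
$$K=\begin{pmatrix}K_1&K_2\\K_2^{\mathsf T}&0\end{pmatrix},\qquad K_1=\begin{pmatrix}\frac{4\partial_\alpha}{(1+t)^2}&0\\0&\frac{-4\partial_\beta}{(1-t)^2}\end{pmatrix},\qquad K_2=\begin{pmatrix}\frac{\partial_u}{1+t}&\frac{\partial_{u'}}{1+t}\\ \frac{-\partial_v}{1-t}&\frac{-\partial_{v'}}{1-t}\end{pmatrix}.$$
By (3.2) and $\det(1+MN)=\det(1+NM)$,
$$\Gamma_pF\equiv\big\langle\Phi\,:\!\det(1+\tau\Lambda^{\mathsf T}\Lambda K)\!:\big\rangle F\pmod\gamma . \tag{5.3}$$

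Inside the colons all symbols commute. Put $\xi=\tau/(1+t)$, $\eta=-\tau/(1-t)$ and
$$C=1+\tau UK_2^{\mathsf T}=\begin{pmatrix}1+\xi N_{11}&\eta N_{12}\\ \xi N_{21}&1+\eta N_{22}\end{pmatrix},$$
where
$$N_{11}=u\partial_u+u'\partial_{u'},\quad N_{12}=u\partial_v+u'\partial_{v'},\quad N_{21}=v\partial_u+v'\partial_{u'},\quad N_{22}=v\partial_v+v'\partial_{v'}.$$
Taking the Schur complement of the lower right block, the determinant in (5.3) becomes $\det C\cdot\det\big(C+\tau\Sigma(C^{\mathsf T})^{-1}K_1\big)$. Expanded, this is
$$(\det C)^2+\frac{4\tau(\alpha C_{22}^2+\beta C_{12}^2)\partial_\alpha}{(1+t)^2}-\frac{4\tau(\beta C_{11}^2+\alpha C_{21}^2)\partial_\beta}{(1-t)^2}-\frac{16\tau^2\alpha\beta\,\partial_\alpha\partial_\beta}{(1-t^2)^2}. \tag{5.4}$$
Here $\det C=1+\xi N_{11}+\eta N_{22}+\xi\eta\,w\Omega$, with $\Omega=\partial_u\partial_{v'}-\partial_{u'}\partial_v$.

Apply this to
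$$F_{klij}=\alpha^k\beta^lu^iv^jw^h,\qquad I=i+h,\quad J=j+h,\quad L=i+j .$$
The operators $N_{11}$ and $N_{22}$ have eigenvalues $I$ and $J$. Also $N_{12}w=N_{21}w=0$, and
$$\Omega(u^iv^jw^h)=h(h+L+1)\,u^iv^jw^{h-1}.$$
Therefore $:\!(\det C)^2\!:$ acts on $F_{klij}$ as the scalar
$$\begin{aligned}\Pi={}&1+2I\xi+2J\eta+I(I-1)\xi^2+2IJ\xi\eta+J(J-1)\eta^2\\&+2h(h+L+1)\,\xi\eta\,[1+(I-1)\xi+(J-1)\eta]\\&+h(h-1)(h+L)(h+L+1)\,\xi^2\eta^2 .\end{aligned} \tag{5.5}$$
Only the terms in $C_{12}^2$ and $C_{21}^2$ change the monomial.

Set
$$n=2D-3,\qquad\mu=2D-p,\qquad\kappa=\langle\tau^3(1+t)^{n-1}\rangle=2^{3-p}\frac{(n-1)!}{(\mu-1)!}. \tag{5.6}$$
The hypothesis $3\le p\le2D-1$ says that $1\le\mu\le n$, and it ensures that $\kappa\neq0$. Since $\Phi=(1+t)^{n+1}(1-t)^2$, we obtain, modulo $\gamma$,
$$\kappa^{-1}\Gamma_pF_{klij}\equiv d\,F_{klij}+4kj(j-1)F_{k-1,l+1,i+2,j-2}-4li(i-1)F_{k+1,l-1,i-2,j+2}. \tag{5.7}$$
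The diagonal coefficient is given by
$$\begin{aligned}\kappa d=\Big\langle\Phi\Big\{\Pi&+\frac{4k\tau[1+2J\eta+J(J-1)\eta^2]}{(1+t)^2}\\&-\frac{4l\tau[1+2I\xi+I(I-1)\xi^2]}{(1-t)^2}-\frac{16kl\tau^2}{(1-t^2)^2}\Big\}\Big\rangle .\end{aligned} \tag{5.8}$$

This expression is affine in $l$, quadratic in $j$, and has no term involving both. We need only the coefficients of $l$ and $j^2$. The coefficient of $j^2$ in $\Pi$ is $\eta^2[1+2h\xi+h(h-1)\xi^2]$. From (3.1), for $r=0,1,2$ respectively,
$$\kappa^{-1}\langle\tau^{1+r}(1+t)^{n+1-r}\rangle=\frac{n(n+1)}4,\quad\frac n2,\quad1,$$
$$\kappa^{-1}\langle\tau^{2+r}(1+t)^{n+1-r}\rangle=\frac{n(n+1)}{2\mu},\quad\frac n\mu,\quad\frac2\mu .$$
The last value requires $p\ge4$; for $p=3$ its coefficient $h(h-1)$ vanishes. Finally, $\kappa^{-1}\langle\tau^2(1+t)^{n-1}\rangle=(\mu-1)/2$. Defining
$$Q(h)=n(n+1)+4nh+4h(h-1),$$
we arrive at
$$d=-\big[Q(h+i)+8(\mu-1)k\big]\,l+\Big[\frac{Q(h)}{2\mu}+4k\Big]j^2+d'j+d'', \tag{5.9}$$
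where $d'$ and $d''$ do not depend on $l$ or $j$.

### 5.2. A Family of Two-Dimensional Blocks

For $l\ge0$ and $j\ge2$ take
$$f_1=\alpha\beta^lv^jw^h,\qquad f_2=\beta^{l+1}u^2v^{j-2}w^h .$$
These have the same degrees in $x$ and $y$.

They are also independent modulo $\gamma$. Indeed, $\gamma$ is irreducible and does not divide their common factor $\beta^lv^{j-2}w^h$. If $c_1\alpha v^2+c_2\beta u^2$ vanishes on $\gamma=0$, then evaluation at $(x,y)=(e_3,e_1)$ and $(e_1,e_3)$ gives $c_1=c_2=0$.

By (5.7) they span an invariant subspace of the quotient, on which $\kappa^{-1}\Gamma_p$ has the matrix
$$M(l,j)=\begin{pmatrix}-S_1l+R_1j^2+\rho_1(j)&-8(l+1)\\4j(j-1)&-S_2l+R_2j^2+\rho_2(j)\end{pmatrix}. \tag{5.10}$$
The $\rho_a$ are real affine functions. Put $z=n-1+2h$ and $c=3n-1$, so that $Q:=Q(h)=z^2+c$. Then
$$S_1=Q+8(\mu-1),\qquad S_2=Q+8(z+2),\qquad R_1=\frac Q{2\mu}+4,\qquad R_2=\frac Q{2\mu}. \tag{5.11}$$

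As a check, for $D=2$ and $p=3$ the diagonal entries are $5j^2-2l+2$ and $(j-2)^2-18l-22$. Up to a scalar shift and a diagonal change of basis, (5.10) is then $16$ times the Bargmann–Moshinsky matrix in [11, §3.3] for the representation $(2,2l+j)$ at angular momentum $j$.

When $l\sim sj^2$, the leading term of $\det M$ is $q(s)j^4$, where
$$q(s)=(R_1-S_1s)(R_2-S_2s)+32s . \tag{5.12}$$

**Lemma.** *There is an admissible $h$ for which $q$ has two distinct positive irrational roots.*

*Proof.* The discriminant of $q$ is
$$(R_1S_2-R_2S_1-32)^2-128R_2S_1=\frac{16}{\mu^2}\,\Delta,$$
where $\Delta$ is the integer
$$\Delta=\big[Q(z+3)+8\mu(z+1)\big]^2-4\mu Q(Q+8\mu-8). \tag{5.13}$$
Put $Y=Q(z+3)+\mu(6z+14)$. Expanding both sides gives the identity
$$\Delta=Y^2-4\mu\big[(c+\mu+1)z^2+10\mu z+33\mu+c(c+8\mu+1)\big]. \tag{5.14}$$

If $p\ge4$, we may take $h$ as large as we like. The subtracted term is positive and of order $z^2$, whereas $Y\sim z^3$. Hence $(Y-1)^2<\Delta<Y^2$ for large $h$, and $\Delta$ is a positive nonsquare.

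If $p=3$, then $h=0$, $\mu=n$ and $z=n-1$. Equation (5.13) becomes
$$\Delta=n^2\big[(n^2+9n+2)^2+4n+32\big]. \tag{5.15}$$
For $n=1$ the bracket is $180$. For $n\ge3$ it lies strictly between $(n^2+9n+2)^2$ and $(n^2+9n+3)^2$. Since $n$ is odd, $\Delta$ is again always a positive nonsquare.

The roots are therefore real, distinct and irrational. Their product $R_1R_2/(S_1S_2)$ is positive. Their sum $(R_1S_2+R_2S_1-32)/(S_1S_2)$ is also positive, since $R_1>4$ and $S_2>8$. $\square$

### 5.3. Density of the Eigenvalues

Fix $h$ as in the Lemma, and let $s_\pm$ be the roots of $q$. Fix any $\lambda\in\mathbb R$.

The polynomial $\det(M(l,j)-\lambda)$ is quadratic in $l$, with leading coefficient $S_1S_2$. Its discriminant is a real quartic in $j$ with leading coefficient $16\Delta/\mu^2>0$. For large $j$ its two roots are therefore real and have expansions
$$l_\pm(j)=s_\pm j^2+s'_\pm j+s''_\pm+O(1/j). \tag{5.16}$$

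Weyl's theorem [15] states that the values at the positive integers of a nonconstant real polynomial with irrational leading coefficient are equidistributed modulo $1$. So there is a sequence of integer pairs $(l,j)$ with $j\to\infty$ and $l-l_+(j)\to0$. Since $s_+>0$, eventually $l\ge0$, and the blocks (5.10) exist. Along this sequence,
$$\det(M-\lambda)=S_1S_2(l-l_+)(l-l_-)=o(j^2), \tag{5.17}$$
$$\operatorname{tr}(M-\lambda)=\big[R_1+R_2-s_+(S_1+S_2)\big]j^2+O(j). \tag{5.18}$$

The bracket in (5.18) is nonzero, because $s_+$ is irrational while the $R_a$ and $S_a$ are positive rationals. One eigenvalue of $M-\lambda$ thus has modulus at least a positive constant times $j^2$. By (5.17) the other tends to zero.

Hence $\kappa\lambda$ is a limit of eigenvalues of $\Gamma_p$. As $\lambda$ was arbitrary, part (b) follows. $\square$

In particular, there are normalizable states with a sharply defined, nonzero and arbitrarily small $p$-volume. In four dimensions this holds for each of $p=3,4,5,6,7$.

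## 6. The Top-Dimensional Hypervolume has a Sharp Minimum

Let $p=2D$. The components of the $W_a$ form a square matrix $W$. Since $g$ has exactly two negative directions, $\det G=(\det W)^2$. This has two consequences.

First, the symbol is invariant under the whole diagonal group $Sp(2D,\mathbb R)$. So $\Gamma_p$ commutes with its generators, which are the symmetrized quadratic expressions $\sum_aW_a^IW_a^J$.

Second, we may replace $G$ by the Euclidean Gram matrix. Let $\mathbf x$ be the $p\times D$ matrix of all the variables (2.5), and $\mathbf d$ the matrix of the corresponding derivatives. Using the plus sign throughout (3.3), and then (3.2), we get
$$\Gamma_p=\sum_{r=0}^p2^{r-p}(p-r)!\ [\tau^r]:\!\det\begin{pmatrix}1+\tau\,\mathbf d^{\mathsf T}\mathbf x&\tau\,\mathbf d^{\mathsf T}\mathbf d\\ \tau\,\mathbf x^{\mathsf T}\mathbf x&1+\tau\,\mathbf x^{\mathsf T}\mathbf d\end{pmatrix}\!: \tag{6.1}$$
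where $[\tau^r]$ extracts the coefficient of $\tau^r$.

Call a polynomial harmonic if every entry of $\mathbf d^{\mathsf T}\mathbf d$ annihilates it. The harmonic polynomials are the orthogonal complement of the ideal generated by the entries of $\mathbf x^{\mathsf T}\mathbf x$. By induction on degree, every polynomial is a sum of homogeneous harmonic polynomials multiplied by products of these entries.

The entries of $\mathbf x^{\mathsf T}\mathbf x$ and $\mathbf d^{\mathsf T}\mathbf d$ are complex combinations of the symplectic generators, so they commute with $\Gamma_p$. It follows that $\Gamma_p$ preserves the harmonic polynomials, and that all of its eigenvalues already occur on them.

On a harmonic polynomial, the upper right block of (6.1) may be set to zero. The determinant becomes $:\!\det(1+\tau\,\mathbf x^{\mathsf T}\mathbf d)^2\!:$. The Cauchy–Binet formula expresses it through minors with row sets $I,I'$ and column sets $J,J'$:
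$$:\!\det(1+\tau\,\mathbf x^{\mathsf T}\mathbf d)^2\!:\ =\sum_{|I|=|J|}\ \sum_{|I'|=|J'|}\tau^{|I|+|I'|}\,\big(\det\mathbf d_{IJ}\det\mathbf d_{I'J'}\big)^\dagger\big(\det\mathbf d_{IJ}\det\mathbf d_{I'J'}\big). \tag{6.2}$$
Every coefficient is a nonnegative operator. The coefficient of $\tau^0$ is $1$, and that of $\tau^1$ is twice the degree. On harmonic polynomials of degree $\delta$ we therefore have
$$\Gamma_p\ \ge\ 2^{-p}(p-1)!\,(p+4\delta). \tag{6.3}$$

Each degree is finite-dimensional, so only finitely many distinct eigenvalues lie below any given bound. The constant polynomial has eigenvalue $p!/2^p$, which by (6.3) is the least. Multiplying by $(p+1)/(p!)^2$ proves part (c). $\square$

For $D=4$, the minimal hypervolume of an eight-dimensional simplex is $L_P^8/(128\sqrt{70})$.

## Concluding Remarks

In Castro's four-dimensional setting the minimal Planck area need not be postulated. It follows from the Heisenberg relations, has the exact value (4.7), and is the same under every combination of velocity and acceleration boosts. The proposed extension to higher volumes fails for $p=3,\dots,7$ and holds again for $p=8$. In every dimension, among simplices with $2\le p\le 2D$, only the triangle and the top-dimensional simplex have a least nonzero volume.

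These results concern the Weyl ordering, which is fixed by the canonical structure without reference to $g$. The exclusion of zero area depends on this choice. For example, one could first form the operators $\sigma_{IJ}$ in (2.2) and then square them. Only the $D$ canonical planes receive a correction, each equal to $-\frac12$ in $\Gamma_2$, so $\Gamma_2$ is replaced by $\Gamma_2-D/2$. In four dimensions zero would then be an eigenvalue, but the smallest nonzero area would still be $\frac{\sqrt3}{2}L_P^2$. We have not studied other orderings for $p\ge3$.

The spectra are kinematical, as are those of [7,8]. A brane action could impose constraints that select a subspace of states. Part (b) shows that, for these operators, a minimal intermediate volume would have to come from such an additional condition, since reciprocal symmetry and the Heisenberg relations do not provide one.

## References

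1. C. Castro, "On maximal-acceleration, strings and the group of minimal Planck-area relativity theory", hep-th/0211053.
2. M. Born, Proc. Roy. Soc. **A 165** (1938) 291; Rev. Mod. Phys. **21** (1949) 463.
3. E. Caianiello, Lett. Nuovo Cimento **32** (1981) 65.
4. S. G. Low, J. Phys. **A 35** (2002) 5711; "Reciprocal relativity of noninertial frames: quantum mechanics", math-ph/0606015.
5. P. D. Jarvis and S. O. Morgan, "Born reciprocity and the granularity of space-time", math-ph/0508041.
6. J. Govaerts, P. D. Jarvis, S. O. Morgan and S. G. Low, "World-line quantisation of a reciprocally invariant system", arXiv:0706.3736.
7. G. Amelino-Camelia, G. Gubitosi and F. Mercati, "Discreteness of area in noncommutative space", arXiv:0812.3663.
8. D. Bahns, S. Doplicher, K. Fredenhagen and G. Piacitelli, "Quantum geometry on quantum spacetime: distance, area and volume operators", arXiv:1005.2130.
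9. J. Brunnemann and D. Rideout, "Properties of the volume operator in loop quantum gravity I: Results", arXiv:0706.0469.
10. V. Bargmann and M. Moshinsky, Nucl. Phys. **23** (1961) 177.
11. N. Crampé, D. Shaaban Kabakibo and L. Vinet, "The $SU(3)\supset SO(3)$ missing label problem and the analytical Bethe ansatz", arXiv:2112.09736.
12. G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.
13. M. Kashiwara and M. Vergne, Invent. Math. **44** (1978) 1; R. Howe, Trans. Amer. Math. Soc. **313** (1989) 539.
14. S. Caracciolo, A. D. Sokal and A. Sportiello, Adv. Appl. Math. **50** (2013) 474.
15. H. Weyl, "Über die Gleichverteilung von Zahlen mod. Eins", Math. Ann. **77** (1916) 313.
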